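\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}

\title{Convergence analysis of augmented Lagrangian methods with unbounded multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Dolgopolik's main convergence theorem for augmented Lagrangian methods to unbounded sequences of multipliers. We also prove that the classical method of multipliers, with the standard adaptive penalty rule and no safeguarding, converges on every feasible nonconvex cone constrained problem on which it is well defined: if the subproblems are solved globally with vanishing errors, then the infeasibility tends to zero and the objective values tend to the optimal dual value. No constraint qualification or compactness is needed. For a prescribed sequence of penalty parameters $\{c_n\}$ we show that such convergence holds for all problems if and only if $\kappa=\limsup (c_0+\dots+c_n)/c_n$ is finite, and that $\kappa$ is the exact worst-case factor by which persistent subproblem errors are amplified. Finally, we relate the growth of the multipliers to the rate at which the augmented dual function approaches its supremum.
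\end{abstract}

\section{Introduction}

The method of multipliers of Hestenes, Powell, and Rockafellar \cite{Hestenes,Powell,Rockafellar} is one of the basic tools of constrained optimization. Its global convergence theory for nonconvex problems traditionally assumes that the multipliers remain bounded (see \cite[Proposition~2.1]{Bertsekas} and \cite[Chapter~5]{BM}). A very general result of this kind is the main convergence theorem of Dolgopolik \cite[Section~5.2]{D1}, which covers cone constraints in normed spaces and an axiomatically defined class of augmented Lagrangians. It states that, for bounded multipliers and objective values bounded below, the iterates are asymptotically feasible and their objective values are asymptotically between $\Theta_*$ and $\Theta_*+\varepsilon_*$. Here $\Theta_*$ is the optimal dual value and $\varepsilon_*$ is the limiting error in the subproblems. The treatment of unbounded multipliers is left open in \cite{D1}.

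Boundedness is hard to verify in advance and fails for very simple problems. The usual remedy is to change the method, by safeguarding the multipliers \cite{BFM,BM}, updating them conditionally or normalizing them \cite{CGT,LSL}, or tying the penalty parameter to their size \cite{WangLi}. The most recent development in this direction is elastic safeguarding \cite{DHM,BDM}. For the proof of global optimality in \cite{BDM}, the multipliers $\lambda_n$ are confined to sets that grow with the penalty parameter $c_n$ slowly enough to force $\|\lambda_n\|^2/c_n\to0$. The universal convergence theorem of \cite{D2} allows arbitrary multipliers, but takes as hypotheses that the infeasibility tends to zero and that the augmenting term is asymptotically nonnegative.

Less is known about the unmodified multiplier update. Birgin et al.\ \cite{BHMR} prove stationarity of limit points that satisfy a regularity condition. Grapiglia and Yuan \cite{GY}, building on \cite[Section~10.4]{SunYuan}, obtain approximate KKT points with a special penalty rule and a feasible starting point. Kanzow and Steck \cite{KS} show by an example that the method can fail when one computes only stationary points of the subproblems. To the best of our knowledge, convergence to the global optimal value has not been established without either modifying the method or making assumptions on the multipliers.

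Our main goal is to show that neither is needed. We first prove an abstract theorem (Theorem~\ref{th:main}) that contains the main theorem of \cite{D1} and applies to the unmodified updates for several augmented Lagrangians. We then prove that the classical method with the standard adaptive penalty rule converges whenever the problem is feasible with finite optimal value and the subproblems are bounded below (Theorem~\ref{th:adaptive}).

Our second goal is to find the exact limits of such results for the classical method. Put $S_n=c_0+\dots+c_n$. By Theorems~\ref{th:prescribed} and~\ref{th:sharp}, a sequence $\{c_n\}$ guarantees asymptotic feasibility for all bounded errors if and only if $S_n=o(c_n^2)$. It guarantees convergence of the objective values for all vanishing errors if and only if $S_n=O(c_n)$. In the latter case the bound $\Theta_*+\varepsilon_*$ of \cite{D1} becomes $\Theta_*+\kappa\varepsilon_*$ with $\kappa=\limsup S_n/c_n$, and this constant is optimal. For the adaptive rule we give an explicit constant, which we do not claim to be optimal.

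Our starting point is the identity expressing the augmenting term as $(\|\lambda_{n+1}\|^2-\|\lambda_n\|^2)/(2c_n)$. It is well known, and is used in \cite{GY} to prove that $\|\lambda_n\|^2/c_n=O(n)$. We combine it with a lower estimate of the objective function in terms of $\Theta_*$. This turns the identity into a contraction for $\|\lambda_n\|^2/c_n$, so that the condition enforced by elastic safeguarding holds by itself.

Section~\ref{s:setting} introduces the axioms and Section~\ref{s:examples} checks them for particular augmented Lagrangians. The abstract theorem is proved in Section~\ref{s:model}, and the classical method is studied in Section~\ref{s:classical}. Section~\ref{s:sharp} contains the counterexamples that establish sharpness.

\section{Axiomatic augmented Lagrangian setting}\label{s:setting}

We use the framework of \cite{D1}. Let $X$ and $Y$ be real normed spaces, $Q\subseteq X$ a closed set, and $K\subseteq Y$ a closed convex cone. Given $f\colon X\to\mathbb R\cup\{+\infty\}$ and $G\colon X\to Y$, consider the problem
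\[
 \min\ f(x)\quad\text{subject to}\quad G(x)\in K,\quad x\in Q. \tag{$\mathcal P$}
\]
Throughout, $(\mathcal P)$ is feasible and its optimal value $f_*$ is finite. Fix a closed convex cone $\Lambda\subseteq Y^*$ and a function $\Phi\colon Y\times\Lambda\times(0,+\infty)\to\mathbb R\cup\{\pm\infty\}$. The augmented Lagrangian, the dual function, and the optimal dual value are
\begin{gather*}
 \mathscr L(x,\lambda,c)=f(x)+\Phi(G(x),\lambda,c),\\
 \Theta(\lambda,c)=\inf_{x\in Q}\mathscr L(x,\lambda,c),\qquad
 \Theta_*=\sup_{\lambda\in\Lambda,\,c>0}\Theta(\lambda,c),
\end{gather*}
where $\mathscr L=-\infty$ whenever $\Phi=-\infty$. We use three assumptions on $\Phi$.
\begin{itemize}
\item[(H1)] If $\dist(y_n,K)\to0$, then $\limsup_n\Phi(y_n,\lambda,c)\le0$ for all $\lambda\in\Lambda$ and $c>0$.
\item[(H2)] There are a function $W\colon\Lambda\to[0,+\infty)$, a number $b\ge0$, and a multiplier update $U(y,\lambda,c)\in\Lambda$, defined wherever $\Phi$ is finite, such that
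\[
 W\big(U(y,\lambda,c)\big)\le W(\lambda)+c\,\Phi(y,\lambda,c)+b.
\]
\item[(H3)] If $c_n\to+\infty$ and the sequences $\{W(\lambda_n)/c_n\}$ and $\{\Phi(y_n,\lambda_n,c_n)\}$ are bounded, then $\dist(y_n,K)\to0$.
\end{itemize}
Assumption (H1) is assumption (A15) of \cite{D1} restricted to constant $\lambda$ and $c$. The following lemma is all the duality theory that we need.

\begin{lemma}\label{l:lower}
Let (H1) hold. If $\{z_n\}\subseteq Q$ and $\dist(G(z_n),K)\to0$, then $\liminf_n f(z_n)\ge\Theta_*$. In particular, $\Theta_*\le f_*$.
\end{lemma}

\begin{proof}
Take any $(\lambda,c)$ with $\Theta(\lambda,c)>-\infty$. By (H1), for large $n$ the number $\Phi(G(z_n),\lambda,c)$ is finite, and $f(z_n)\ge\Theta(\lambda,c)-\Phi(G(z_n),\lambda,c)$. Hence $\liminf_nf(z_n)\ge\Theta(\lambda,c)$, and we take the supremum over $(\lambda,c)$. Constant sequences of feasible points give $\Theta_*\le f_*$.
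\end{proof}

\section{Examples of augmented Lagrangians}\label{s:examples}

Each of the following functions satisfies (H1)--(H3), with $U$ the usual first order multiplier update.

\begin{example}[Hestenes--Powell--Rockafellar augmented Lagrangian]\label{e:HPR}
Let $Y$ be a Hilbert space, $\Lambda=Y$, and let $\Pi$ be the projection onto the polar cone of $K$. Define
\begin{equation}\label{eq:HPR}
 \Phi(y,\lambda,c)=\min_{p\in y-K}\Big(\langle\lambda,p\rangle+\frac c2\|p\|^2\Big)
 =\frac{\|\Pi(\lambda+cy)\|^2-\|\lambda\|^2}{2c}.
\end{equation}
The second equality follows from Moreau's decomposition, which also shows that $\|\Pi(z)\|=\dist(z,K)$ and that the minimum is attained at $p=(U-\lambda)/c$, where $U=\Pi(\lambda+cy)$.

Assumption (H1) holds because $\Phi\le\|\lambda\|\dist(y,K)+\frac c2\dist(y,K)^2$. Assumption (H2) holds as an equality with $W(\lambda)=\|\lambda\|^2/2$ and $b=0$. In the situation of (H3), both $\lambda_n$ and $U_n=U(y_n,\lambda_n,c_n)$ are $O(\sqrt{c_n})$, so $\dist(y_n,K)\le\|U_n-\lambda_n\|/c_n\to0$. This example covers equality, inequality, second order cone, and semidefinite constraints, and pointwise constraints in $L^2$.
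\end{example}

\begin{example}[Mangasarian's augmented Lagrangian \cite{Mangasarian}]\label{e:M}
Let $Y=\Lambda=\mathbb R^m$. Let $\phi\colon\mathbb R\to\mathbb R$ be strictly convex and differentiable, with $\phi(0)=\phi'(0)=0$ and $\phi'$ surjective. Put $U=\lambda+cy$ if $K=\{0\}$, and $U=\max\{\lambda+cy,0\}$ if $K=\mathbb R^m_-$. Define
\[
 W(\lambda)=\sum_{i=1}^m\phi(\lambda_i),\qquad \Phi(y,\lambda,c)=\frac{W(U)-W(\lambda)}{c}.
\]
Then (H2) holds with $b=0$. The function $\Phi$ is continuous in $y$, nonpositive at $y=0$, and nondecreasing in $y$ when $K=\mathbb R^m_-$, which gives (H1). Since $\phi(t)/|t|\to+\infty$ as $|t|\to\infty$, in the situation of (H3) both $\lambda_n$ and $U_n$ are $o(c_n)$. Again $\dist(y_n,K)\le\|U_n-\lambda_n\|/c_n\to0$. The cubic augmented Lagrangian \cite{Kiwiel} is the case $\phi(t)=|t|^3/3$, up to a change of the multiplier variable.
\end{example}

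\begin{example}[penalized exponential augmented Lagrangian {\cite[Section~5.1.2]{Bertsekas}}]\label{e:exp}
Let $K=\mathbb R^m_-$, $\Lambda=\mathbb R^m_+$, $\xi(t)=\max\{0,t\}^3$, and
\[
 \Phi(y,\lambda,c)=\frac1c\sum_{i=1}^m\big(\lambda_i(e^{cy_i}-1)+\xi(cy_i)\big),\qquad
 U_i=\lambda_ie^{cy_i}+\xi'(cy_i).
\]
Assumption (H1) is checked as in Example~\ref{e:M}. Since $\xi'-\xi\le4$, (H2) holds with $W(\lambda)=\sum_i\lambda_i$ and $b=4m$. Finally, $\Phi+W(\lambda)/c\ge c^2\sum_i\xi(y_i)$, which gives (H3).
\end{example}

\section{Convergence analysis of augmented Lagrangian methods}\label{s:model}

\subsection{Model augmented Lagrangian method}

We study the model method of \cite{D1}, in which the update rules are left unspecified.

\begin{algorithm}\label{alg}
Choose $\lambda_0\in\Lambda$, $c_0\ge c_{\min}>0$, and a bounded sequence of tolerances $\varepsilon_n\ge0$. For $n=0,1,\dots$ perform the following steps.

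\textbf{Step 1.} Find $x_n\in Q$ with $\mathscr L(x_n,\lambda_n,c_n)\le\Theta(\lambda_n,c_n)+\varepsilon_n$.

\textbf{Step 2.} Choose $\lambda_{n+1}\in\Lambda$ and $c_{n+1}\ge c_{\min}$.
\end{algorithm}

As in \cite{D1}, we always assume that the method is well defined, that is, $\Theta(\lambda_n,c_n)>-\infty$ for all $n$. Denote
\[
 \Phi_n=\Phi(G(x_n),\lambda_n,c_n),\qquad \varepsilon_*=\limsup_{n\to\infty}\varepsilon_n,\qquad S_n=\sum_{k=0}^nc_k .
\]
Under (H1) the numbers $\Theta_*$, $f(x_n)$, and $\Phi_n$ are finite, and
\begin{equation}\label{eq:basic}
 f(x_n)+\Phi_n\le\Theta(\lambda_n,c_n)+\varepsilon_n\le\Theta_*+\varepsilon_n .
\end{equation}

\begin{definition}
The method \emph{converges with factor} $\kappa\ge1$ if $\dist(G(x_n),K)\to0$ and
\begin{gather}
 \Theta_*-\kappa\varepsilon_*\le\liminf_n\Theta(\lambda_n,c_n)\le\limsup_n\Theta(\lambda_n,c_n)\le\Theta_*,\label{eq:E1}\\
 \Theta_*-(\kappa-1)\varepsilon_*\le\liminf_n\mathscr L(x_n,\lambda_n,c_n)\le\limsup_n\mathscr L(x_n,\lambda_n,c_n)\le\Theta_*+\varepsilon_*,\notag\\
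 \Theta_*\le\liminf_nf(x_n)\le\limsup_nf(x_n)\le\Theta_*+\kappa\varepsilon_*.\notag
\end{gather}
\end{definition}

For $\kappa=1$ these are the estimates of the main theorem of \cite{D1}. If $\varepsilon_n\to0$, then all three sequences tend to $\Theta_*$, whatever the value of $\kappa$.

\subsection{Convergence analysis of the method}

For $\kappa=1$ the next lemma is a variant of the universal convergence theorem of \cite{D2}.

\begin{lemma}\label{l:reduce}
Let (H1) hold, $\dist(G(x_n),K)\to0$, and $\liminf_n\Phi_n\ge-(\kappa-1)\varepsilon_*$. Then the method converges with factor $\kappa$.
\end{lemma}

\begin{proof}
The three upper estimates follow from \eqref{eq:basic}. The lower estimate for $f(x_n)$ is Lemma~\ref{l:lower}. Adding $\Phi_n$ gives the lower estimate for $\mathscr L(x_n,\lambda_n,c_n)$, and subtracting $\varepsilon_n$ gives the one for $\Theta(\lambda_n,c_n)$.
\end{proof}

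\begin{theorem}[main convergence theorem]\label{th:main}
Let (H1) hold. Suppose that there are numbers $d_n,q_n\ge0$ and $\eta_n\to0$ such that:
\begin{itemize}
\item[(C1)] $\Phi_n\ge-d_n$ and $d_{n+1}\le q_n(d_n+\Phi_n)+\eta_n$ for all $n$;
\item[(C2)] the sequence defined by $\kappa_0=1$, $\kappa_{n+1}=1+q_n\kappa_n$ is bounded;
\item[(C3)] if $\{d_n\}$ and $\{\Phi_n\}$ are bounded, then $\dist(G(x_n),K)\to0$.
\end{itemize}
Then $\dist(G(x_n),K)\to0$ if and only if $\{f(x_n)\}$ is bounded below. In this case the method converges with factor $\kappa=\limsup_n\kappa_n$, and $\limsup_nd_n\le(\kappa-1)\varepsilon_*$.
\end{theorem}

\begin{proof}
\textbf{Part 1. The recursion.} We claim that for every $a>0$
\begin{equation}\label{eq:claim}
 \limsup_n\Phi_n<a\quad\Longrightarrow\quad\limsup_nd_n\le(\kappa-1)a .
\end{equation}
Put $h_n=d_n+\Phi_n\ge0$, and choose $N$ such that $\Phi_{n+1}+\eta_n\le a$ for $n\ge N$. For these $n$, (C1) gives $h_{n+1}\le q_nh_n+a$, that is, $h_{n+1}-a\kappa_{n+1}\le q_n(h_n-a\kappa_n)$. Consequently, $h_n\le a\kappa_n+h_N\prod_{k=N}^{n-1}q_k$, and applying (C1) once more we get
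\[
 d_{n+1}\le a(\kappa_{n+1}-1)+h_N\prod_{k=N}^{n}q_k+\eta_n .
\]
Since $q_k=(\kappa_{k+1}-1)/\kappa_k$ and $1\le\kappa_k\le\overline\kappa:=\sup_j\kappa_j$, one has
\[
 \prod_{k=N}^{n}q_k=\frac{\kappa_{n+1}}{\kappa_N}\prod_{k=N+1}^{n+1}\Big(1-\frac1{\kappa_k}\Big)
 \le\overline\kappa\Big(1-\frac1{\overline\kappa}\Big)^{n+1-N}\to0 .
\]
This proves \eqref{eq:claim}.

\textbf{Part 2. Feasibility.} If $\dist(G(x_n),K)\to0$, then $\{f(x_n)\}$ is bounded below by Lemma~\ref{l:lower}. Conversely, let $\{f(x_n)\}$ be bounded below. Then $\{\Phi_n\}$ is bounded above by \eqref{eq:basic}. Hence $\{d_n\}$ is bounded by \eqref{eq:claim}, $\{\Phi_n\}$ is bounded by (C1), and (C3) gives $\dist(G(x_n),K)\to0$.

\textbf{Part 3. The estimates.} Lemma~\ref{l:lower} and \eqref{eq:basic} now improve the bound on $\Phi_n$ to $\limsup_n\Phi_n\le\varepsilon_*$. Letting $a\downarrow\varepsilon_*$ in \eqref{eq:claim}, we obtain $\limsup_nd_n\le(\kappa-1)\varepsilon_*$. It remains to apply Lemma~\ref{l:reduce}.
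\end{proof}

\begin{remark}
The main theorem of \cite{D1} is the case $q_n\equiv0$, $d_n=\max\{-\Phi_n,0\}$, for which $\kappa=1$. To see this, we must derive (C3) and $d_n\to0$ from the hypotheses of that theorem, which include the boundedness of $\{\lambda_n\}$. We use the labels of \cite{D1}.

If $\{c_n\}$ is bounded, then (B3) says that $\dist(G(x_n),K)\to0$ and $\Phi_n\to0$. Otherwise $c_n\to+\infty$ by (B4). Then (A7), $(\mathrm{A}12)_s$, and the assumed lower bound on $\Phi$ imply that, for each $r>0$, $\Phi(G(x),\lambda_n,c_n)\to+\infty$ uniformly over all $x\in Q$ with $\dist(G(x),K)\ge r$. So $\dist(G(x_n),K)\to0$ along every subsequence on which $\Phi_n$ is bounded above, which gives (C3). By $(\mathrm{A}13)_s$ one has $\liminf\Phi_n\ge0$ along such subsequences, whence $d_n\to0$.
\end{remark}

Taking $q_n>0$ allows us to drop every assumption on the size of the multipliers.

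\begin{corollary}[unmodified multiplier updates]\label{c:update}
Let (H1)--(H3) hold, $\lambda_{n+1}=U(G(x_n),\lambda_n,c_n)$ for all $n$, and
\begin{equation}\label{eq:kappa}
 \kappa:=\limsup_{n\to\infty}\frac{S_n}{c_n}<+\infty .
\end{equation}
Then $\dist(G(x_n),K)\to0$ if and only if $\{f(x_n)\}$ is bounded below. In this case the method converges with factor $\kappa$, and $\limsup_nW(\lambda_n)/c_n\le(\kappa-1)\varepsilon_*$.
\end{corollary}

\begin{proof}
Since $S_n\ge(n+1)c_{\min}$, condition \eqref{eq:kappa} implies that $c_n\to+\infty$. Put $d_n=(W(\lambda_n)+b)/c_n$, $q_n=c_n/c_{n+1}$, and $\eta_n=b/c_{n+1}$. By (H2) one has $0\le W(\lambda_{n+1})\le c_n(d_n+\Phi_n)$, which gives (C1). Induction shows that $\kappa_n=S_n/c_n$, so (C2) holds. Finally, (C3) follows from (H3).
\end{proof}

For $c_n=c_0\gamma^n$ with $\gamma>1$ one has $\kappa=\gamma/(\gamma-1)$. Condition \eqref{eq:kappa} does not require $\{c_n\}$ to be monotone.

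\section{The classical method of multipliers}\label{s:classical}

In this section $Y$ is a Hilbert space and $\Phi$ is given by \eqref{eq:HPR}. By \emph{the classical method} we mean Algorithm~\ref{alg} with
\[
 \lambda_{n+1}=\Pi\big(\lambda_n+c_nG(x_n)\big).
\]
This method is well defined, for instance, if $f+\frac t2\dist(G(\cdot),K)^2$ is bounded below on $Q$ for some $t<c_{\min}$. Denote
\[
 p_n=\frac{\lambda_{n+1}-\lambda_n}{c_n},\qquad d_n=\frac{\|\lambda_n\|^2}{2c_n},\qquad h_n=\frac{\|\lambda_{n+1}\|^2}{2c_n}.
\]
By Example~\ref{e:HPR} one has $p_n\in G(x_n)-K$, and
\begin{gather}
 \Phi_n=h_n-d_n,\qquad \dist(G(x_n),K)^2\le\|p_n\|^2\le\frac{4(d_n+h_n)}{c_n},\label{eq:id}\\
 \|\lambda_{n+1}\|=\dist(\lambda_n+c_nG(x_n),K)\le\|\lambda_n\|+c_n\dist(G(x_n),K),\label{eq:step}\\
 \Theta(\mu,t)\le f(x_n)+\langle\mu,p_n\rangle+\frac t2\|p_n\|^2\qquad\forall\mu\in Y,\ t>0.\label{eq:test}
\end{gather}

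\subsection{Convergence analysis of the method}

The following estimate removes the need to assume that $\{f(x_n)\}$ is bounded below.

\begin{lemma}\label{l:growth}
For every $\eta>0$ there exists $B>0$ such that
\[
 h_n\le\Big(1+\frac{4B}{c_n}\Big)d_n+\Big(1+\frac{2B}{c_n}\Big)(\varepsilon_n+\eta)
 \qquad\text{whenever } c_n\ge2B .
\]
\end{lemma}

\begin{proof}
Choose $(\mu,t)$ with $\Theta(\mu,t)\ge\Theta_*-\eta/2$, and put $B=2t+2\|\mu\|^2/\eta$. Since $\langle\mu,p_n\rangle\le\eta/2+\|\mu\|^2\|p_n\|^2/(2\eta)$, relations \eqref{eq:test} and \eqref{eq:id} give
\[
 f(x_n)\ge\Theta_*-\eta-\theta(d_n+h_n),\qquad\theta=B/c_n .
\]
Substituting this into \eqref{eq:basic}, we get $(1-\theta)h_n\le(1+\theta)d_n+\varepsilon_n+\eta$. For $\theta\le1/2$ one has $(1+\theta)/(1-\theta)\le1+4\theta$ and $1/(1-\theta)\le1+2\theta$.
\end{proof}

\begin{theorem}[convergence vs.\ growth of penalty parameters]\label{th:prescribed}
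The following statements hold for the classical method:
\begin{enumerate}
\item if $S_n/c_n^2\to0$, then $\|\lambda_n\|^2=O(S_n)$, $\dist(G(x_n),K)=O(\sqrt{S_n}/c_n)\to0$, and $\Theta_*\le\liminf_nf(x_n)\le\Theta_*+\varepsilon_*$;
\item if $\kappa=\limsup_nS_n/c_n$ is finite, then the method converges with factor $\kappa$, and $\limsup_nd_n\le(\kappa-1)\varepsilon_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1.} Take $B$ from Lemma~\ref{l:growth} for $\eta=1$. Choose $N\ge1$ such that $S_n/c_n^2\le1/(8B)$ for $n\ge N$. Then $c_n\ge8B$ for these $n$, because $S_n\ge c_n$. With $w_n=\|\lambda_n\|^2/2$ and $M=2(1+\sup_n\varepsilon_n)$, the lemma gives
\[
 w_{n+1}\le w_n+\frac{4Bw_n}{c_n}+Mc_n\qquad\forall n\ge N .
\]
Choose $C\ge2M$ with $w_N\le CS_{N-1}$. If $n\ge N$ and $w_n\le CS_{n-1}$, then $4Bw_n/c_n\le Cc_n/2$, and therefore $w_{n+1}\le CS_n$. By induction $w_n\le CS_{n-1}$ for all $n\ge N$. Hence $\|p_n\|\le2\sqrt{2CS_n}/c_n\to0$, and $\liminf_nf(x_n)\ge\Theta_*$ by Lemma~\ref{l:lower}.

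Next, $\sum_{k=0}^nc_k\Phi_k=w_{n+1}-w_0\ge-w_0$, while $S_n\to+\infty$. So $\limsup_n\Phi_n\ge0$, and \eqref{eq:basic} yields $\liminf_nf(x_n)\le\Theta_*+\varepsilon_*$.

\textbf{Part 2.} Here $c_n\to+\infty$, and hence $S_n/c_n^2\to0$. By Part~1 the sequence $\{f(x_n)\}$ is bounded below, so Corollary~\ref{c:update} applies.
\end{proof}

In practice the penalty parameter is kept unchanged while the method makes enough progress. Fix $\tau\in(0,1)$, $\gamma>1$, and $\nu\ge1$, and let $V_n$ be any measure of progress such that
\[
 \dist(G(x_n),K)\le V_n\le\nu\|p_n\| .
\]
We consider the following rule.
\begin{itemize}
\item[(R)] For each $n$, either $c_{n+1}=c_n$ or $c_{n+1}\ge\gamma c_n$. For $n\ge1$ the first option is allowed only if $V_n\le\tau V_{n-1}$.
\end{itemize}
With $V_n=\|p_n\|$, or a suitable multiple of an equivalent norm of $p_n$, this includes the standard rule of \cite[Algorithm~4.1]{BM}. The choice $V_n=\dist(G(x_n),K)$ is also allowed.

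Under (R) the penalty parameter may stay constant over long blocks of iterations, so $S_n/c_n$ need not be bounded. We show that each block, however long, affects the multipliers no more than a fixed number of iterations does, up to a factor close to one.

\begin{theorem}[convergence under the adaptive rule]\label{th:adaptive}
Let the classical method be run with rule (R). Choose an integer $N\ge1$ so large that
\[
 \rho:=\Big(1+\frac{2\nu\tau^N}{1-\tau}\Big)^2<\gamma,
 \qquad\text{and put}\qquad
 \kappa=\frac{\gamma(1+\rho N)}{\gamma-\rho}.
\]
Then the method converges with factor $\kappa$. In particular, $\dist(G(x_n),K)\to0$, and $f(x_n)\to\Theta_*$ if $\varepsilon_n\to0$. Moreover, if $\{c_n\}$ is bounded, then $\{\lambda_n\}$ is bounded and the method converges with factor $1$. Otherwise $\limsup_nd_n\le(\kappa-1)\varepsilon_*$.
\end{theorem}

\begin{proof}
\textbf{Case I.} Suppose that $\{c_n\}$ is bounded. Then for all large $n$ one has $c_n=c$ and $V_n\le\tau V_{n-1}$, so $\sum_nV_n<+\infty$ and $\dist(G(x_n),K)\to0$. By \eqref{eq:step}, the sequence $\|\lambda_n\|+c\sum_{k\ge n}V_k$ is eventually nonincreasing. Therefore $\{\|\lambda_n\|\}$ converges, and $\Phi_n\to0$ by \eqref{eq:id}. Lemma~\ref{l:reduce} applies with factor $1$.

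\textbf{Case II.} Suppose that $c_n\to+\infty$. Fix $\eta>0$ so small that $\rho_\eta:=\rho(1+\eta)^{N+1}<\gamma$, and put $a=\varepsilon_*+2\eta$. By Lemma~\ref{l:growth}, for all large $n$
\begin{equation}\label{eq:late}
 h_n\le(1+\eta)d_n+a .
\end{equation}
Split the indices into maximal blocks on which $c_n$ is constant. Let $\{k,\dots,m\}$ be a block on which \eqref{eq:late} holds, and let $c$ be the value of $c_n$ on it. Then $c_{m+1}\ge\gamma c$, and
\[
 d_{n+1}=h_n,\qquad V_n\le\tau^{n-k}V_k\qquad\text{for } k\le n<m .
\]
Put $R=(1+\eta)^N(d_k+Na)$. We claim that
\begin{equation}\label{eq:block}
 d_n\le\rho R\qquad\text{for } k\le n\le m .
\end{equation}
Iterating \eqref{eq:late} gives $d_n\le R$ for $k\le n\le\min\{m,k+N\}$. It remains to consider $k+N<n\le m$. In this case the norms of $\lambda_k$, $\lambda_{k+1}$, and $\lambda_{k+N}$ do not exceed $\sqrt{2cR}$. In particular,
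\[
 cV_k\le\nu\|\lambda_{k+1}-\lambda_k\|\le2\nu\sqrt{2cR}.
\]
Hence by \eqref{eq:step}
\[
 \|\lambda_n\|\le\|\lambda_{k+N}\|+c\sum_{i=k+N}^{n-1}V_i
 \le\sqrt{2cR}\,\Big(1+\frac{2\nu\tau^N}{1-\tau}\Big),
\]
which proves \eqref{eq:block}.

By \eqref{eq:late} and \eqref{eq:block}, at the first index of the next block one has
\[
 d_{m+1}\le\frac{h_m}{\gamma}\le\frac{\rho_\eta(d_k+Na)+a}{\gamma}.
\]
Since $\rho_\eta<\gamma$, the upper limit of $d_k$ over the first indices $k$ of the blocks is at most $(\rho_\eta N+1)a/(\gamma-\rho_\eta)$. Using \eqref{eq:block} again, we obtain
\[
 \limsup_nd_n\le\rho_\eta\Big(\frac{\rho_\eta N+1}{\gamma-\rho_\eta}+N\Big)a
 =\frac{\rho_\eta(\gamma N+1)}{\gamma-\rho_\eta}\,a .
\]
As $\eta\to0$, the right-hand side tends to $\rho(\gamma N+1)\varepsilon_*/(\gamma-\rho)=(\kappa-1)\varepsilon_*$.

Thus $\{d_n\}$ is bounded, and so is $\{h_n\}$ by \eqref{eq:late}. Now \eqref{eq:id} gives $\dist(G(x_n),K)\to0$ and $\liminf_n\Phi_n\ge-(\kappa-1)\varepsilon_*$. Lemma~\ref{l:reduce} completes the proof.
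\end{proof}

For example, for $\tau=1/2$, $\gamma=10$, and $\nu=1$, the choice $N=5$ gives $\kappa<8.4$.

\begin{remark}
Except for the lower estimate in \eqref{eq:E1}, the proofs of Theorems~\ref{th:prescribed} and~\ref{th:adaptive} use Step~1 only through the inequality $\mathscr L(x_n,\lambda_n,c_n)\le\Theta_*+\varepsilon_n$. Suppose that $\Theta_*>-\infty$ and that, as in \cite{GY}, each $x_n$ is no worse in its subproblem than a fixed feasible point $z$ with $f(z)<+\infty$. Then this inequality holds with $\varepsilon_n\equiv f(z)-\Theta_*$. So rule (R) also guarantees asymptotic feasibility for local descent solvers with this property.
\end{remark}

\subsection{Primal convergence}

The consequences for limit points are drawn as in \cite[Section~5.3]{D1}.

\begin{corollary}[primal convergence vs.\ duality gap]
Let the assumptions of Theorem~\ref{th:adaptive} or of Theorem~\ref{th:prescribed}(2) hold, and let $f$ and $\dist(G(\cdot),K)$ be lower semicontinuous on $Q$. Then every limit point $x_*$ of $\{x_n\}$ is feasible and satisfies
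\[
 f_*\le f(x_*)\le\Theta_*+\kappa\varepsilon_* .
\]
In particular, if $\varepsilon_n\to0$, then every limit point is a globally optimal solution of $(\mathcal P)$, and a limit point can exist only if $\Theta_*=f_*$. The same is true of weak sequential limit points, if $Q$ is weakly sequentially closed and the two functions are weakly sequentially lower semicontinuous on $Q$.
\end{corollary}

\begin{proof}
Pass to the limit along a subsequence in $\dist(G(x_n),K)\to0$ and in $\limsup_nf(x_n)\le\Theta_*+\kappa\varepsilon_*$, and recall that $\Theta_*\le f_*$.
\end{proof}

\subsection{Dual convergence}

It is asked in \cite[Section~5.4]{D1} whether the behaviour of the multipliers is connected with the dual problem when $c_n\to+\infty$. The next theorem gives one such connection for the classical method. Denote $\Delta(c)=\Theta_*-\Theta(0,c)\ge0$. This function is nonincreasing.

\begin{theorem}[growth of multipliers vs.\ the dual function]\label{th:dual}
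Let the classical method be run with $1<\gamma\le c_{n+1}/c_n\le\overline\gamma$ and $\varepsilon_n=O(c_n^{-s})$, where $0<s\le1$. Consider the conditions
\[
 \text{(a)}\ \ \|\lambda_n\|^2=O(c_n^{1-s}),\qquad\qquad
 \text{(b)}\ \ \Delta(c)=O(c^{-s})\ \text{ as } c\to+\infty .
\]
Then (a) implies (b), and for $s<1$ the two conditions are equivalent. If (a) holds, then $|f(x_n)-\Theta_*|=O(c_n^{-s})$ and $\dist(G(x_n),K)=O(c_n^{-(1+s)/2})$.
\end{theorem}

\begin{proof}
\textbf{Part 1.} Let (a) hold, so that $d_n$ and $h_n$ are $O(c_n^{-s})$. Since $\langle\lambda_n,p\rangle\le d_n+\frac{c_n}2\|p\|^2$ for all $p$, formula \eqref{eq:HPR} gives
\[
 \Theta(0,2c_n)\ge\Theta(\lambda_n,c_n)-d_n .
\]
By Theorem~\ref{th:prescribed}(2) it follows that $\Delta(2c_n)\to0$. On the other hand, by \eqref{eq:test}, \eqref{eq:basic}, and \eqref{eq:id},
\[
 \Theta(0,2c_{n+1})\le f(x_n)+c_{n+1}\|p_n\|^2\le\Theta(\lambda_n,c_n)+\varepsilon_n+d_n+4\overline\gamma(d_n+h_n).
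\]
Hence $\Delta(2c_n)-\Delta(2c_{n+1})=O(c_n^{-s})$. Summing these estimates and using $c_{n+1}\ge\gamma c_n$, we get $\Delta(2c_n)=O(c_n^{-s})$. This implies (b), because $\Delta$ is nonincreasing and $c_{n+1}\le\overline\gamma c_n$.

\textbf{Part 2.} Let (b) hold and fix $\eta\in(0,1/2)$. By \eqref{eq:test} with $\mu=0$ and $t=\eta c_n$, and by \eqref{eq:id},
\begin{equation}\label{eq:rate}
 f(x_n)\ge\Theta_*-\Delta(\eta c_n)-2\eta(d_n+h_n).
\end{equation}
Together with \eqref{eq:basic} this gives $h_n\le\omega d_n+Cc_n^{-s}$ for some constant $C$ and all large $n$, where $\omega=(1+2\eta)/(1-2\eta)$. Therefore
\[
 c_{n+1}^sd_{n+1}=\Big(\frac{c_n}{c_{n+1}}\Big)^{1-s}c_n^sh_n\le\gamma^{s-1}\big(\omega c_n^sd_n+C\big).
\]
If $s<1$, we can choose $\eta$ with $\gamma^{s-1}\omega<1$. Then $\{c_n^sd_n\}$ is bounded, which is (a).

\textbf{Part 3.} If (a) holds, then so does (b). The rates now follow from \eqref{eq:rate}, \eqref{eq:id}, and the inequality $f(x_n)\le\Theta_*+\varepsilon_n+d_n$.
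\end{proof}

\begin{example}
Consider the problem of minimizing $x\in\mathbb R$ subject to $x^{2k}=0$, where $k\ge1$ is an integer. Here $\Delta(c)$ is a positive multiple of $c^{-s}$ with $s=1/(4k-1)$. For $c_n=\gamma^n$ and $\varepsilon_n\equiv0$, Theorem~\ref{th:dual} shows that $|\lambda_n|=O(c_n^{(1-s)/2})$ and that this exponent cannot be decreased. Thus the multipliers are unbounded and the main theorem of \cite{D1} does not apply. Letting $k\to\infty$, we also see that the exponent in the general bound $\|\lambda_n\|=o(c_n^{1/2})$, valid for vanishing tolerances by Theorem~\ref{th:prescribed}(2), is optimal.
\end{example}

\section{Sharpness of the convergence theorems}\label{s:sharp}

Both growth conditions in Theorem~\ref{th:prescribed} are necessary, and the factor $\kappa$ cannot be decreased. One variable and one equality constraint suffice to show this.

\begin{theorem}[necessity of the growth conditions]\label{th:sharp}
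Let $\{c_n\}\subset[c_{\min},+\infty)$ be any sequence and $\kappa=\limsup_nS_n/c_n$. In each of the following statements the problem has $X=Y=\mathbb R$, $K=\{0\}$, $f,G\in C^\infty$, and $f_*=\Theta_*=0$, and the classical method is run with the penalty parameters $c_n$.
\begin{enumerate}
\item If $\kappa=+\infty$, then there is a problem with $Q=[0,1]$ such that, for every $\lambda_0$ and every run with $\varepsilon_n\equiv0$, one has $f(x_n)=1$ for infinitely many $n$.
\item If $\kappa<+\infty$, $\varepsilon>0$, and $0<h<\kappa\varepsilon$, then there are a problem and a run with $\varepsilon_n\equiv\varepsilon$ such that $f(x_n)=h$ for infinitely many $n$.
\item If $\limsup_nS_n/c_n^2>0$ and $\varepsilon>0$, then there are a problem and a run with $\varepsilon_n\equiv\varepsilon$ such that $G(x_n)\not\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For such problems the method depends only on the set
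\[
 \Gamma=\{(G(x),f(x))\mid x\in Q\}\subset\mathbb R^2 .
\]
At iteration $n$ it selects an $\varepsilon_n$-minimizer $(p_n,t_n)=(G(x_n),f(x_n))$ of
\[
 \ell_n(p,t)=t+\lambda_np+\frac{c_n}2p^2
\]
over $\Gamma$, and sets $\lambda_{n+1}=\lambda_n+c_np_n$.

\textbf{Part 1.} Choose indices $n_1<n_2<\dots$ with $S_{n_j}\ge16^jc_{n_j}$, and put
\[
 \pi_j=\frac{2^{-j-3}}{\sqrt{S_{n_j}}},\qquad P=\frac2{\sqrt{c_{\min}}} .
\]
The numbers $\pi_j$ decrease strictly to zero. Let $\Gamma$ be the union of the segments $[-P,0]\times\{1\}$ and $\{0\}\times[0,1]$ and the staircase formed by the segments
\[
 \{\pi_j\}\times[-2^{-j},-2^{-j-1}],\qquad[\pi_{j+1},\pi_j]\times\{-2^{-j-1}\},\qquad j\ge1 .
\]
This is a compact arc, and it has a $C^\infty$ parametrization $(G,f)$ over $[0,1]$. Indeed, traverse each segment by a rescaled copy of one smooth step function that is flat at both ends, giving the $j$-th pair of segments parameter intervals of length proportional to $j^{-2}$. These segments have length $O(2^{-j})$, so the $k$-th derivatives on them are $O(j^{2k}2^{-j})$ and tend to zero as $j\to\infty$. Clearly $f_*=0$. By compactness $\Theta(0,c)\to0$ as $c\to+\infty$, so $\Theta_*=0$.

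Since $p_n<0$ implies $t_n=1$, it suffices to show that $p_n<0$ infinitely often. Suppose, on the contrary, that $p_n\ge0$ for all $n\ge m$, where $m\ge1$. Then
\begin{equation}\label{eq:ceiling}
 \lambda_n\le2\sqrt{c_n}\qquad\forall n\ge m .
\end{equation}
Otherwise $\ell_n(-2/\sqrt{c_n},1)<-1$, whereas $\ell_n\ge-1/2$ on the part of $\Gamma$ where $p\ge0$, and $(p_n,t_n)$ would not be a minimizer.

Let $m\le n\le n_j$. Every $(p,t)\in\Gamma$ with $0\le p<\pi_j$ satisfies $t\ge-2^{-j-1}$. Using \eqref{eq:ceiling} and $c_n\le S_{n_j}$, for such points we get
\begin{align*}
 \ell_n(\pi_j,-2^{-j})-\ell_n(p,t)&\le-2^{-j-1}+2\sqrt{c_n}\,\pi_j+\frac{c_n}2\pi_j^2\\
 &\le-2^{-j-1}+2^{-j-2}+2^{-2j-7}<0 .
\end{align*}
Hence $p_n\ge\pi_j$. For large $j$ one has $c_{n_j}+S_{m-1}\le S_{n_j}/2$, and therefore
\[
 \lambda_{n_j}\ge\lambda_m+\pi_j\big(S_{n_j}-c_{n_j}-S_{m-1}\big)
 \ge\lambda_m+2^{-j-4}\sqrt{S_{n_j}}\ge\lambda_m+2^{j-4}\sqrt{c_{n_j}} .
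\]
Since $c_{n_j}\ge c_{\min}$, this contradicts \eqref{eq:ceiling} for large $j$.

\textbf{Part 2.} Let
\[
 \Gamma=\big((-\infty,0]\times\{h\}\big)\cup\big(\{0\}\times[0,h]\big)\cup\big([0,+\infty)\times\{0\}\big),
\]
smoothly parametrized over $Q=\mathbb R$. If $\lambda_n\ge0$, then $\min_\Gamma\ell_n=\min\{0,h-d_n\}$, where $d_n=\lambda_n^2/(2c_n)$. In particular, $\Theta_*=f_*=0$. Start from $\lambda_0=0$ and use two kinds of steps.
\begin{itemize}
\item If $d_n+\varepsilon\ge h$, select $(-\lambda_n/c_n,h)$. Its value is $h-d_n\le\min_\Gamma\ell_n+\varepsilon$, and $\lambda_{n+1}=0$.
\item If $d_n+\varepsilon<h$, then $\min_\Gamma\ell_n=0$. Select the point $(p,0)$ with $p>0$ and $\ell_n(p,0)=\varepsilon$. Then $\lambda_{n+1}>0$ and $\lambda_{n+1}^2=\lambda_n^2+2c_n\varepsilon$.
\end{itemize}
Suppose that only steps of the second kind occur for $n\ge m\ge1$. Then for these $n$
\[
 h>d_n+\varepsilon\ge\varepsilon\,\frac{S_n-S_{m-1}}{c_n}.
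\]
As $c_n\to+\infty$, this gives $h\ge\kappa\varepsilon$, a contradiction. So steps of the first kind, at which $f(x_n)=h$, occur infinitely often.

\textbf{Part 3.} Choose $r>0$ with $r^2<8\varepsilon\limsup_nS_n/c_n^2$. Let $f\equiv0$, $G(x)=x$, and $Q=\{-r\}\cup[0,+\infty)$. Use the following steps.
\begin{itemize}
\item If $\lambda_n>c_nr/2$, select the exact minimizer $x_n=-r$.
\item If $\lambda_n<0$, select the exact minimizer $x_n=-\lambda_n/c_n$, so that $\lambda_{n+1}=0$.
\item If $0\le\lambda_n\le c_nr/2$, then $\min_\Gamma\ell_n=0$. Select $x_n>0$ with $\ell_n(x_n,0)=\varepsilon$, so that $\lambda_{n+1}>0$ and $\lambda_{n+1}^2=\lambda_n^2+2c_n\varepsilon$.
\end{itemize}
Suppose that $x_n=-r$ only finitely often. Then from some index $m\ge1$ on only steps of the third kind occur, and
\[
 2\varepsilon(S_{n-1}-S_{m-1})\le\lambda_n^2\le c_n^2r^2/4\qquad\forall n\ge m .
\]
It follows that $c_n\to+\infty$ and $\limsup_nS_n/c_n^2\le r^2/(8\varepsilon)$, contrary to the choice of $r$.
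\end{proof}

Combining Theorems~\ref{th:prescribed} and~\ref{th:sharp}, we obtain the following characterisation.

\begin{corollary}
Let $\{c_n\}\subset[c_{\min},+\infty)$ be a prescribed sequence of penalty parameters for the classical method. Then:
\begin{enumerate}
\item $\dist(G(x_n),K)\to0$ for all problems and all runs with bounded tolerances if and only if $S_n=o(c_n^2)$;
\item $f(x_n)\to\Theta_*$ for all problems and all runs with vanishing tolerances if and only if $S_n=O(c_n)$. In this case the least factor with which the method always converges is $\limsup_nS_n/c_n$.
\end{enumerate}
\end{corollary}

Thus $c_n=(n+1)^\alpha$ guarantees asymptotic feasibility exactly when $\alpha>1$, which is the range of exponents used in \cite{GY}. No value of $\alpha$ guarantees convergence of the objective values, even when the subproblems are solved exactly.

\begin{remark}
The construction in Part~2 of the proof can be run with any penalty rule for which $c_{n+1}\le\gamma c_n$. Steps of the second kind then give $d_{n+1}\ge(d_n+\varepsilon)/\gamma$, so they cannot continue forever if $h<\varepsilon\gamma/(\gamma-1)$. Hence the best factor for the standard adaptive rule lies between $\gamma/(\gamma-1)$ and the value given in Theorem~\ref{th:adaptive}. In particular, it is greater than $1$. We have not determined it exactly.
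\end{remark}

Finally, one might hope that Corollary~\ref{c:update} holds with the update $U=D_y\Phi$ for every smooth augmented Lagrangian covered by \cite{D1}. The following example shows that it does not, so an assumption such as (H2) is needed.

\begin{example}
Fix $\gamma>1$ and an even integer $q>\gamma+1$. Let $X=Y=\mathbb R$, $K=\{0\}$, and $\Phi(y,\lambda,c)=\lambda y+cy^q/q$. This is a Rockafellar--Wets augmented Lagrangian, and by \cite[Section~3.1]{D1} it satisfies all the axioms used in the main theorem of \cite{D1}. It also satisfies (H1), and (H3) with $W(\lambda)=\lambda^2$.

Take $f\equiv0$, $G(x)=x$, $Q=\{-1,0,1\}$, $c_n=\gamma^n$, and the update $\lambda_{n+1}=\lambda_n+c_nx_n^{q-1}$. If $\lambda_n=(-1)^nc_n/(\gamma+1)$, then the unique solution of the subproblem is $x_n=(-1)^{n+1}$, because $1/q<1/(\gamma+1)$. This gives $\lambda_{n+1}=(-1)^{n+1}c_{n+1}/(\gamma+1)$. Thus, starting from $\lambda_0=1/(\gamma+1)$, one has $|G(x_n)|=1$ for all $n$, although the subproblems are solved exactly and the penalty parameters grow geometrically.
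\end{example}

\begin{thebibliography}{99}

\bibitem{Bertsekas} D.~P. Bertsekas. \emph{Constrained Optimization and Lagrange Multiplier Methods}. Academic Press, New York, 1982.

\bibitem{BDM} E.~G. Birgin, A.~De~Marchi, and P.~Mehlitz. Elastically safeguarded augmented Lagrangian methods. arXiv:2607.02697, 2026.

\bibitem{BFM} E.~G. Birgin, C.~A. Floudas, and J.~M. Mart\'inez. Global minimization using an augmented Lagrangian method with variable lower-level constraints. \emph{Math. Program.}, 125:139--162, 2010.

\bibitem{BHMR} E.~G. Birgin, G.~Haeser, N.~Maculan, and L.~Mallma Ramirez. On the global convergence of a general class of augmented Lagrangian methods. Optimization Online, 2024.

\bibitem{BM} E.~G. Birgin and J.~M. Mart\'inez. \emph{Practical Augmented Lagrangian Methods for Constrained Optimization}. SIAM, Philadelphia, 2014.

\bibitem{CGT} A.~R. Conn, N.~I.~M. Gould, and Ph.~L. Toint. A globally convergent augmented Lagrangian algorithm for optimization with general constraints and simple bounds. \emph{SIAM J. Numer. Anal.}, 28:545--572, 1991.

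\bibitem{DHM} A.~De~Marchi, T.~Hoheisel, and P.~Mehlitz. Augmented Lagrangian methods for fully convex composite optimization. arXiv:2511.07117, 2025.

\bibitem{D1} M.~V. Dolgopolik. Convergence analysis of primal-dual augmented Lagrangian methods and duality theory. arXiv:2409.13974, 2024.

\bibitem{D2} M.~V. Dolgopolik. A universal convergence theorem for primal-dual penalty and augmented Lagrangian methods. arXiv:2412.14269, 2024.

\bibitem{GY} G.~N. Grapiglia and Y.~Yuan. On the complexity of an augmented Lagrangian method for nonconvex optimization. \emph{IMA J. Numer. Anal.}, 41, 2021. arXiv:1906.05622.

\bibitem{Hestenes} M.~R. Hestenes. Multiplier and gradient methods. \emph{J. Optim. Theory Appl.}, 4:303--320, 1969.

\bibitem{KS} C.~Kanzow and D.~Steck. An example comparing the standard and safeguarded augmented Lagrangian methods. \emph{Oper. Res. Lett.}, 45:598--603, 2017.

\bibitem{Kiwiel} K.~C. Kiwiel. On the twice differentiable cubic augmented Lagrangian. \emph{J. Optim. Theory Appl.}, 88:233--236, 1996.

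\bibitem{LSL} H.~Z. Luo, X.~L. Sun, and D.~Li. On the convergence of augmented Lagrangian methods for constrained global optimization. \emph{SIAM J. Optim.}, 18:1209--1230, 2007.

\bibitem{Mangasarian} O.~L. Mangasarian. Unconstrained Lagrangians in nonlinear programming. \emph{SIAM J. Control}, 13:772--791, 1975.

\bibitem{Powell} M.~J.~D. Powell. A method for nonlinear constraints in minimization problems. In R.~Fletcher, editor, \emph{Optimization}, pages 283--298. Academic Press, London, 1969.

\bibitem{Rockafellar} R.~T. Rockafellar. Augmented Lagrange multiplier functions and duality in nonconvex programming. \emph{SIAM J. Control}, 12:268--285, 1974.

\bibitem{SunYuan} W.~Sun and Y.~Yuan. \emph{Optimization Theory and Methods: Nonlinear Programming}. Springer, New York, 2006.

\bibitem{WangLi} C.-Y. Wang and D.~Li. Unified theory of augmented Lagrangian methods for constrained global optimization. \emph{J. Global Optim.}, 44:433--458, 2009.

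\end{thebibliography}
\end{document}
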